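\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\KK{{\mathbb K}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\fa{{\mathfrak a}}
\def\fe{{\mathfrak e}}
\def\ff{{\mathfrak f}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fk{{\mathfrak k}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fq{{\mathfrak q}}
\def\fs{{\mathfrak s}}
\def\ft{{\mathfrak t}}
\def\fgl{{\mathfrak{gl}}}
\def\fsl{{\mathfrak{sl}}}
\def\fso{{\mathfrak{so}}}
\def\fsp{{\mathfrak{sp}}}
\def\aff{{\mathfrak{aff}}}
\def\saff{{\mathfrak{saff}}}
\def\dd{{\mathrm d}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
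\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}

\title{Nondegeneracy of Lie algebras with abelian radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Lie algebra is nondegenerate in the sense of Weinstein if every Poisson structure having it as linear part is linearizable. We determine all formally or analytically nondegenerate Lie algebras $\fs\ltimes V$ with $\fs$ absolutely simple and $V$ abelian. When $\dim V\geq 2$, they are exactly the special affine algebras $\fsl_n\ltimes\KK^n$ with $n\geq 3$. This settles a question of Dufour and Zung, who expected these algebras to be degenerate. The main obstruction to nondegeneracy comes from the poles of the periods of coadjoint orbits.
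\end{abstract}

\section{Introduction}

Let $\KK$ be $\RR$ or $\CC$, and let $\pi$ be a germ of Poisson structure on $\KK^N$ that vanishes at the origin. Its linear part is the Lie--Poisson structure $\pi_0$ on the dual of a Lie algebra $\fg$. We say that $\pi$ is \emph{linearizable} if a change of coordinates takes it to $\pi_0$. Following Weinstein \cite{We}, $\fg$ is \emph{formally} (resp. \emph{analytically}) \emph{nondegenerate} if every formal (resp. analytic) Poisson structure with linear part $\fg$ is linearizable. The linearization problem asks which Lie algebras have this property; see \cite{Bu} for a recent account.

Semisimple Lie algebras are formally nondegenerate by Weinstein \cite{We} and analytically nondegenerate by Conn \cite{Co}. One may also add a one dimensional center \cite{Mo}. The next algebras to consider are those of groups of affine motions:
\[
\aff(n)=\fgl_n\ltimes\KK^n,\qquad \saff(n)=\fsl_n\ltimes\KK^n,\qquad \fe(n)=\fso_n\ltimes\KK^n.
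\]
Dufour and Zung obtained the following result.

\begin{theorem}(\cite{DZ})\label{DZ}
The Lie algebra $\aff(n)$ is formally and analytically nondegenerate for every $n$. The Lie algebras $\saff(2)$ and $\fe(3)$ are not.
\end{theorem}

See also \cite{BMP} for the formal statement on $\aff(n)$. Dufour and Zung suspected that the higher members of the series $\saff(n)$ and $\fe(n)$ are degenerate as well. We show that this is false for $\saff(n)$, and that no other semidirect product of a simple Lie algebra with a module of dimension at least two is nondegenerate. Let us call $\fg$ \emph{strongly degenerate} if some analytic Poisson structure with linear part $\fg$ is not formally linearizable. This excludes formal and analytic nondegeneracy, and over $\RR$ also smooth nondegeneracy.

\begin{theorem}(Theorem \ref{main})
Let $\fs$ be a Lie algebra over $\KK$ with simple complexification, let $V$ be a finite dimensional $\fs$-module, and let $\fg=\fs\ltimes V$. If $\dim V\leq1$, or if $\fg\cong\saff(n)$ with $n\geq3$, then $\fg$ is formally and analytically nondegenerate. In all other cases $\fg$ is strongly degenerate.
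\end{theorem}

Both halves of the proof use the fact that $\pi$ is linearizable exactly when it is homogeneous for a vector field of Euler type. For $\saff(n)$ we construct such a field. As in \cite{DZ}, we start from the Levi decomposition of Poisson structures \cite{Wa,Zu} and reduce the question to the Poincar\'e lemma on a space of invariants.

For the other half, elementary deformations leave only irreducible prehomogeneous modules. There we use the periods of the symplectic forms of the coadjoint orbits, whose variation is a familiar invariant in Poisson geometry \cite{We,CF}. The periods have weight zero for the scaling of $V$, whereas nonconstant Casimir polynomials have positive weight. So the nonzero periods have poles. Repeated differentiation produces deformations whose periods have poles of arbitrarily high order, and these cannot all come from changes of coordinates. This is analogous to the way in which cycles vanishing at infinity prevent the Brieskorn module of a polynomial from being finitely generated \cite{DS}.

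Some cases of the second half are implicit in representation theory. The Poisson versions \cite{DT,Ts} of the infinitesimal Hecke algebras of \cite{EGG} are nonlinear deformations of $\fsp_{2n}\ltimes\CC^{2n}$ and of $\fe(n)$. Slodowy slices to minimal nilpotent orbits \cite{Pr} give deformations for several modules with a quartic invariant. We claim no novelty for the degeneracy of these algebras. They are included in the proof because our criterion covers them, and because it is needed for $\fsp_{2n}\ltimes\CC^{2n}$ in order to reach another series.

In Section \ref{sec:Pre} we fix notation and collect facts on linearization and on semidirect products. In Section \ref{sec:Per} we prove the criterion for degeneracy in terms of periods; it holds for any semisimple $\fs$. Section \ref{sec:proof} contains the proof of the main theorem.

\section{Preliminaries}\label{sec:Pre}

Let $\fg$ be a finite dimensional Lie algebra over $\KK$. We view $\Sym(\fg)$ as the algebra of polynomial functions on $\fg^*$. We write $\pi_0$ for the Lie--Poisson structure and $\cE$ for the Euler vector field of $\fg^*$. For a bivector field $\pi$ we put $\pi^\sharp(\alpha)=\pi(\alpha,\cdot)$. The \emph{degree} of a homogeneous tensor field is the degree of its coefficients. A \emph{coboundary} is a bivector field $L_Z\pi_0$ with $Z$ a polynomial vector field. The following criterion is well known (cf. \cite{Me}).

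\begin{lemma}\label{euler}
A formal (resp. analytic) Poisson structure $\pi$ with linear part $\pi_0$ is formally (resp. analytically) linearizable if and only if $L_\Theta\pi=-\pi$ for some formal (resp. analytic) vector field $\Theta$ such that $\Theta-\cE$ vanishes to order two.
\end{lemma}

\begin{proof}
If $\pi$ is linearizable, take the Euler field of linearizing coordinates. Conversely, all eigenvalues of the linear part of $\Theta$ equal $1$. By Poincar\'e's theorem there are coordinates, tangent to the given ones, in which $\Theta=\cE$. Since $L_\cE$ acts by $k-2$ on bivector fields of degree $k$, the structure $\pi$ is linear in these coordinates.
\end{proof}

\begin{lemma}\label{first-order}
Let $\pi=\pi_0+\kappa+\cdots$ be a Poisson structure, where $\kappa$ is homogeneous of degree $k\geq2$ and the remaining terms have higher degree. If $\pi$ is formally linearizable then $\kappa$ is a coboundary.
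\end{lemma}

\begin{proof}
Let $Z$ be the component of degree $k$ of the field $\Theta$ in Lemma \ref{euler}. The component of degree $k$ of the equation $L_\Theta\pi+\pi=0$ is $(k-1)\kappa+L_Z\pi_0=0$.
\end{proof}

From now on $\fg=\fs\ltimes V$, where $\fs$ is semisimple and $V$ is an abelian ideal. We put $W=V^*$ and write points of $\fg^*=\fs^*\times W$ as $(A,w)$. Every $\fs$-invariant vector field on $W$, viewed as a field on $\fg^*$, preserves $\pi_0$. This applies in particular to the Euler field $E$ of $W$. We need the following case of the Levi decomposition theorem.

\begin{theorem}(\cite{Wa}, \cite[Theorem 1.1]{Zu})\label{levi}
Every formal (resp. analytic) Poisson structure with linear part $\fs\ltimes V$ can be written, in suitable formal (resp. analytic) coordinates, as
\[
\pi_0+\kappa,\qquad \kappa=\sum_{i<j}\kappa_{ij}(A,w)\,\partial_{w_i}\wedge\partial_{w_j}.
\]
\end{theorem}

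In the rest of this section $\KK=\CC$. Let $S$ be the simply connected group of $\fs$ and let $G=S\ltimes V$. We denote by $\fs_w$ the stabilizer of $w\in W$. The orbit of $(A,w)$ under the subgroup $V\subseteq G$ is $(A+\fs_w^\perp)\times\{w\}$.

For a Lie algebra $\fq$ and $\eta\in\fq^*$, let $\corank_\fq(\eta)$ be the corank of the form $B_\eta=\eta([\cdot,\cdot])$. Its minimum over $\eta$ is the \emph{index} $\ind\fq$. Ra\"is' formula \cite{Ra} states that
\begin{equation}\label{rais}
\corank_\fg(A,w)=\codim_W(S\cdot w)+\corank_{\fs_w}(A|_{\fs_w}).
\end{equation}
Elements of $\cC(\fq):=\Sym(\fq)^\fq$ are called \emph{Casimirs}. We write $\cC=\cC(\fg)$. This ring is bigraded by the degrees in $A$ and in $w$.

\begin{lemma}\label{casimir}
Suppose that $V$ is faithful and has no trivial summand.
\begin{enumerate}
\item[(1)] Every factor of a nonzero Casimir is a Casimir, so $\cC$ is factorial. The field $\Frac\cC$ consists of all $G$-invariant rational functions, and it has transcendence degree $\ind\fg$.
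\item[(2)] A Casimir of degree zero in $w$ is constant.
\item[(3)] For $c\in\cC$ and $w\in W$, the function $c(\cdot,w)$ is a Casimir of $\fs_w$.
\item[(4)] If $U=S\cdot w_0$ is open in $W$, then $c\mapsto c(\cdot,w_0)$ is an isomorphism from $\cC$ onto $\cC(\fs_{w_0})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G$ is connected and has no nontrivial characters. Together with Rosenlicht's theorem this gives (1). If a Casimir $c$ depends only on $A$, then $\dd c(A)\in\fs$ annihilates $V$ for every $A$, which gives (2). Part (3) follows from the description of the $V$-orbits.

In (4), the complement of $U$ contains no divisor, since its equation would be a nonconstant invariant. Hence $U$ is simply connected and the stabilizer of $w_0$ in $S$ is connected. So a Casimir of $\fs_{w_0}$ extends uniquely to a $G$-invariant regular function on $\fs^*\times U$, and then to $\fg^*$.
\end{proof}

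\section{Poles of symplectic periods}\label{sec:Per}

In this section $\fg=\fs\ltimes V$ is complex, $\fs$ is semisimple, and $V$ is faithful with no trivial summand. We put $l=\ind\fg$ and $\dim\fg=2r+l$. Our aim is a sufficient condition for strong degeneracy.

\begin{definition}\label{polar}
An irreducible Casimir $p$ is called \emph{polar} if the following hold.
\begin{enumerate}
\item[(P1)] The structure $\pi_0$ has rank $2r$ at some point of $\{p=0\}$.
\item[(P2)] Some Casimir $d$, not divisible by $p$, vanishes on the singular locus of the hypersurface $\{p=0\}$.
\item[(P3)] There are an element $\xi\in\fg$ with $\exp(2\pi i\xi)=1$ in $G$, and an irreducible locally closed subset $\Lambda\subseteq\{p\neq0\}$ of points fixed by $\xi$, such that $G\cdot\Lambda$ is dense in $\fg^*$ and the function $\xi|_\Lambda$ is nonzero and integral over $\cC[1/p]$.
\end{enumerate}
\end{definition}

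The identity in the next lemma is standard in the study of coadjoint invariants \cite{Pa,JS}. We do not assume that $\cC$ is finitely generated.

\begin{lemma}\label{kostant}
Let $p$ be an irreducible Casimir satisfying (P1). There are Casimirs $c_1=p,c_2,\ldots,c_l$ and $u,u'$ such that $c_2,\ldots,c_l$ are algebraically independent modulo $p$, the element $u$ is not divisible by $p$, and
\begin{equation}\label{pfaffian}
u'\cdot\iota_{\pi_0^r}\mathrm{vol}=u\cdot\dd c_1\wedge\cdots\wedge\dd c_l .
\end{equation}
Here $\mathrm{vol}$ is a constant volume form on $\fg^*$.
\end{lemma}

\begin{proof}
The $p$-adic valuation of $\CC(\fg^*)$ has a residue field of transcendence degree $2r+l-1$. By Lemma \ref{casimir} (1), its restriction to $\Frac\cC$ has residue field $\Frac(\cC/p\cC)$. The transcendence degree of the residue extension is at most that of $\CC(\fg^*)$ over $\Frac\cC$, which is $2r$. Hence $c_2,\ldots,c_l$ exist, and then $c_1,\ldots,c_l$ are algebraically independent.

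At a general point, both $l$-forms in (\ref{pfaffian}) span the determinant of the conormal space of the orbit. Their ratio is $G$-invariant, so it equals $u/u'$ for coprime Casimirs $u,u'$. If $p$ divided $u$, then $\pi_0^r$ would vanish on $\{p=0\}$, contrary to (P1).
\end{proof}

Call a polynomial $2$-form $\beta$ on $\fg^*$ \emph{admissible} if its restriction to every coadjoint orbit is closed, that is, if $(\wedge^3\pi_0^\sharp)(\dd\beta)=0$. It suffices to check this on a dense open set. We put $\widetilde\beta=(\wedge^2\pi_0^\sharp)(\beta)$.

\begin{lemma}\label{gauge}
If $\widetilde\beta$ is not a coboundary for some admissible $\beta$, then $\fg$ and all its real forms are strongly degenerate.
\end{lemma}

\begin{proof}
The homogeneous components of $\beta$ are admissible, and so are its real and imaginary parts with respect to a real form. We may therefore assume that $\beta$ is homogeneous, of degree $j$ say, and real if a real form is given. Consider the gauge transformation \cite{SW}
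\[
\pi^\sharp=\pi_0^\sharp\circ(1+\beta^\flat\circ\pi_0^\sharp)^{-1}.
\]
It defines an analytic bivector field near the origin. On the regular locus it has the same foliation as $\pi_0$, and its leafwise $2$-form differs from that of $\pi_0$ by $\pm\beta$. This form is closed, so $\pi$ is Poisson. Since $\pi=\pi_0\pm\widetilde\beta$ up to terms of degree greater than $j+2$, Lemma \ref{first-order} applies.
\end{proof}

\begin{theorem}(Period criterion)\label{criterion}
If $\fg$ has a polar Casimir, then $\fg$ and all its real forms are strongly degenerate.
\end{theorem}

\begin{proof}
Let $p,d,\xi,\Lambda$ be as in Definition \ref{polar}. Take $c_i$ and $u$ from Lemma \ref{kostant}, and put $\Phi=(c_1,\ldots,c_l):\fg^*\to\CC^l$.

\emph{Step 1: an affine open set on which the foliation is regular.}
By generic smoothness there is a nonzero polynomial $h_1(z_1,\ldots,z_l)$ such that $\Phi$ is a submersion wherever $p\cdot h_1(\Phi)\neq0$. We may assume that $z_1$ does not divide $h_1$. Likewise, there is a nonzero polynomial $h_2$ such that the restriction of $(c_2,\ldots,c_l)$ to the smooth locus of $\{p=0\}$ is a submersion wherever $h_2(c_2,\ldots,c_l)\neq0$. Replace $d$ by
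\[
d\cdot u\cdot h_1(\Phi)\cdot h_2(c_2,\ldots,c_l),
\]
which is still not divisible by $p$. On the affine variety $P=\{d\neq0\}$ the map $\Phi$ is a submersion, by (P2), and $\pi_0$ has rank $2r$, by (\ref{pfaffian}). So the orbits in $P$ are the connected components of the fibers of $\Phi$. Their symplectic forms make up an algebraic leafwise $2$-form $\omega$.

Call an algebraic vector field $Z$ on $P$ \emph{projectable} if $Z(c_i)\in\cC[1/d]$ for all $i$. Such a field preserves the foliation, so $L_Z$ acts on closed leafwise forms. The fields $E$ and $\cE$ are projectable, with $L_E\omega=0$ and $L_\cE\omega=\omega$. Since $P$ is affine, there is also a projectable field $Y$ with $Y(c_1)=1$ and $Y(c_i)=0$ for $i\geq2$.

\emph{Step 2: periods.}
The action map $G\times\Lambda\to\fg^*$ is dominant. So it has a holomorphic section $x\mapsto(g(x),y(x))$ over a small connected open set $\Omega\subseteq P$, and we may arrange that
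\[
\lambda(x):=\xi(y(x))
\]
is not identically zero and that $\Phi|_\Omega$ has connected fibers. Since $G$ is simply connected, the loop $\theta\mapsto\exp(2\pi i\theta\xi)$ bounds a disc $\sigma$ in $G$. The loop fixes $y(x)$, so $\gamma_x=g(x)\,\sigma\cdot y(x)$ is a $2$-sphere through $x$ in the orbit of $x$. For a closed leafwise $2$-form $\alpha$ put
\[
I(\alpha)(x)=\frac1{2\pi i}\int_{\gamma_x}\alpha .
\]
This is a holomorphic function of $c_1,\ldots,c_l$ on $\Omega$. We write $\partial_i$ for the corresponding partial derivatives.

The pullback of $\omega$ to $G$ by the orbit map of a point $y$ is, up to sign, the differential of the left invariant $1$-form $y$. By Stokes' theorem $I(\omega)=\lambda$ for a suitable orientation of $\sigma$. For small times, the flow $\varphi_t$ of a projectable field $Z$ carries $\gamma_x$ to a sphere that is homotopic to $\gamma_{\varphi_t(x)}$ within its orbit. Hence
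\begin{equation}\label{GM}
I(L_Z\alpha)=Z(I(\alpha))=\sum_i Z(c_i)\,\partial_iI(\alpha).
\end{equation}
In particular $E\lambda=0$ and $\cE\lambda=\lambda$.

\emph{Step 3: the function $\lambda$ has a pole along $p$.}
By (P3), $\lambda$ is integral over $\cC[1/p]$. Suppose it were also integral over the discrete valuation ring $\cC_{(p)}$. Both rings are integrally closed, so the minimal polynomial of $\lambda$ over $\Frac\cC$ would have coefficients in their intersection $\cC$. Apply $E$ to the minimal equation. Since $E\lambda=0$, we get an equation of lower degree, so $E$ kills all the coefficients. By Lemma \ref{casimir} (2) they are constant. Then $\lambda$ is constant, contrary to $\cE\lambda=\lambda\neq0$.

Thus the $p$-adic valuation extends to a valuation $v$ of $F=(\Frac\cC)(\lambda)$ with $v(\lambda)<0$. Note that $v\geq0$ on $\cC$ and $v(d)=0$. The field $F$ is finite over $\CC(c_1,\ldots,c_l)$, so it is stable under the $\partial_i$. On this subfield $v$ is the $c_1$-adic valuation. We can therefore embed $F$, compatibly with $v$ and $\partial_1$, in the field of Puiseux series in $c_1$ over the algebraic closure of $\CC(c_2,\ldots,c_l)$. As $v(\lambda)<0$, we obtain
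\begin{equation}\label{pole}
v(\partial_1^k\lambda)=v(\lambda)-k,\qquad k\geq0.
\end{equation}

\emph{Step 4: the deformations.}
Since $P$ is affine, the leafwise form $L_Y^k\omega$ extends to an algebraic $2$-form on $P$. Multiplying by a power $d^{m}$, with $m$ depending on $k$, we obtain an admissible form $\beta_k$. By (\ref{GM}) and (\ref{pole}),
\[
I(\beta_k)=d^{m}\,\partial_1^k\lambda,\qquad v(I(\beta_k))=v(\lambda)-k .
\]
Suppose that $\widetilde\beta_k=L_Z\pi_0$ for a polynomial field $Z$. For $c\in\cC$, apply $L_Z$ to the equation $\pi_0^\sharp(\dd c)=0$. Since $\widetilde\beta_k$ is tangent to the orbits, we get $Z(c)\in\cC$. So $Z$ is projectable, and $L_Z\omega=\pm\beta_k$ on the orbits. Now (\ref{GM}) gives $I(\beta_k)=\pm\sum_iZ(c_i)\,\partial_i\lambda$, whence
\[
v(\lambda)-k\ \geq\ \min_i v(\partial_i\lambda).
\]
This fails for large $k$. The theorem follows from Lemma \ref{gauge}.
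\end{proof}

The next two propositions produce polar Casimirs.

\begin{prop}\label{regular}
Let $f$ be an irreducible homogeneous $S$-invariant polynomial on $W$, and put $D=\{f=0\}$. Suppose that
\begin{enumerate}
\item[(1)] $W\setminus D$ is one orbit of $S\times\CC^*$, and the stabilizer in $S$ of a point $w_0$ of it is reductive, with Lie algebra $\fh\neq0$;
\item[(2)] $D$ has rational singularities;
\item[(3)] some $b\in D$ satisfies $\dim\fs_b=\dim\fh$ and $\ind\fs_b\leq\rk\fh$.
\end{enumerate}
Then $f$ is a polar Casimir.
\end{prop}

\begin{proof}
By (\ref{rais}) we have $l=1+\rk\fh$, and (3) gives (P1).

Next we check (P3). Identify $\fs^*$ with $\fs$ by the Killing form. For $w\notin D$ this form is nondegenerate on $\fs_w$, so there is an orthogonal projection $\pr_w:\fs\to\fs_w$, depending regularly on $w$. The coefficients of the characteristic polynomial of $\pr_wA$ on $V$ are $G$-invariant, so they belong to $\cC[1/f]$. Let $\ft$ be a Cartan subalgebra of $\fh$, let $\Lambda=\ft\times\CC^*w_0$, and choose $0\neq\xi\in\ft$ with $\exp(2\pi i\xi)=1$. Then $G\cdot\Lambda$ is dense. The function $\xi|_\Lambda$ is a nonzero linear combination of the weights of $\ft$ on $V$, and these weights are roots of the characteristic polynomial. This proves (P3).

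It remains to check (P2). Let $T$ be an irreducible component of the singular locus of $D$, and let $m$ be its codimension in $W$. It suffices to find, for each $T$, a Casimir that vanishes on $\fs^*\times T$ and is not divisible by $f$. Suppose there is none, and apply Lemma \ref{kostant} with $p=f$. Then $u$ does not vanish identically on $\fs^*\times T$, and $c_2,\ldots,c_l$ are algebraically independent there. Near a general point of $\fs^*\times T$, the function $u$ is a unit, and there are holomorphic coordinates
\[
y_1,\ldots,y_m,\quad z_1,\ldots,z_{2r+1-m},\quad c_2,\ldots,c_l,
\]
where the $y_i$ are local equations of $T$ in $W$. Let $J=(y_1,\ldots,y_m)$.

The bivector field $\pi_0$ involves only the $2r+1$ directions $\partial_{y_i}$ and $\partial_{z_j}$. We have $\{y_i,y_j\}=0$ because $V$ is abelian, and $\{y_i,z_j\}\in J$ because $\fs^*\times T$ is $G$-stable. Every term of $\pi_0^r$ contains at least $m-1$ of the $\partial_{y_i}$, and these come from different factors. So the coefficients of $\pi_0^r$ lie in $J^{m-1}$. By (\ref{pfaffian}), $\partial f/\partial y_i\in J^{m-1}$ for all $i$. Since $f\in J$, it follows that $f\in J^m$.

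On the other hand, $D$ is Gorenstein with rational singularities, so the pair $(W,D)$ is purely log terminal \cite[Corollary 5.24 and Theorem 5.50]{KM}. The exceptional divisor of the blow-up of $T$ therefore has discrepancy $m-1-\mathrm{mult}_Tf>-1$. This contradicts $f\in J^m$.
\end{proof}

\begin{prop}\label{transfer}
Suppose that $U=S\cdot w_0$ is open in $W$, and that $\fh=\fs_{w_0}$ is again a semidirect product as in this section. Let $p$ be a polar Casimir of $\fh$, and let $d$ be as in (P2). Extend $p$ and $d$ to Casimirs of $\fg$ by Lemma \ref{casimir} (4). If $d$ vanishes on $\fs^*\times(W\setminus U)$, then $p$ is a polar Casimir of $\fg$.
\end{prop}

\begin{proof}
By Lemma \ref{casimir}, the extension of $p$ is irreducible and does not divide that of $d$. Condition (P1) follows from (\ref{rais}). If $(A,w_0)$ is a singular point of $\{p=0\}$, then $A|_\fh$ is a singular point of the corresponding hypersurface in $\fh^*$, so $d(A,w_0)=0$. With the assumption on $d$, this gives (P2).

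Let $\xi\in\fh$ and $\Lambda\subseteq\fh^*$ be as in (P3). Then $\exp(2\pi i\xi)=1$ in $S$. So $\xi$ acts semisimply on $\fs^*$, and every $\xi$-fixed element of $\fh^*$ extends to a $\xi$-fixed element of $\fs^*$. Hence (P3) holds for $\fg$ with the same $\xi$ and with the set of all $(A,w_0)$ such that $A$ is fixed by $\xi$ and $A|_\fh\in\Lambda$.
\end{proof}

\section{Classification theorem}\label{sec:proof}

We now return to $\KK=\RR$ or $\CC$.

\begin{theorem}\label{main}
Let $\fs$ be a Lie algebra over $\KK$ with simple complexification, let $V$ be a finite dimensional $\fs$-module, and let $\fg=\fs\ltimes V$. If $\dim V\leq1$, or if $\fg\cong\saff(n)$ with $n\geq3$, then $\fg$ is formally and analytically nondegenerate. In all other cases $\fg$ is strongly degenerate.
\end{theorem}

We begin with $\saff(n)$. Identify $\fs^*$ with $\fsl(W)$ by the trace form, and put
\[
t_j=\tr A^j\quad(2\leq j\leq n),\qquad \Delta=\det(w,Aw,\ldots,A^{n-1}w).
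\]
The group $V$ changes $A$ by a scalar matrix and by a matrix with image in $\KK w$. So $\Delta$ is a Casimir. Let $X_1=E$, and let $X_j=\pi_0^\sharp(\dd t_j)$ for $j\geq2$. Up to a nonzero constant, $X_j$ is the vector field along $W$ with value $(A^{j-1}-\frac1n\tr A^{j-1})\,w$. In particular
\begin{equation}\label{frame}
X_1\wedge\cdots\wedge X_n=\mathrm{const}\cdot\Delta\;\partial_{w_1}\wedge\cdots\wedge\partial_{w_n},\qquad \mathrm{const}\neq0 .
\end{equation}
The fields $X_2,\ldots,X_n$ vanish to order two and kill all $\fs$-invariant functions. Let $R$ be the ring of formal, or of convergent, power series in $t_2,\ldots,t_n,\Delta$, according to the category under consideration.

\begin{lemma}\label{covariants}
Let $n\geq3$. Every $\fs$-invariant bivector field $\kappa=\sum\kappa_{ij}\,\partial_{w_i}\wedge\partial_{w_j}$ is of the form $\sum_{i<j}\varphi_{ij}X_i\wedge X_j$ with $\varphi_{ij}\in R$.
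\end{lemma}

\begin{proof}
We may work over $\CC$. Writing $A$ in the basis $w,Aw,\ldots,A^{n-1}w$, one sees that the ring of invariants on $\{\Delta\neq0\}$ is $\CC[t_2,\ldots,t_n,\Delta^{\pm1}]$. The $t_j$ are algebraically independent on $\{\Delta=0\}$, so the polynomial invariants form the ring $\CC[t_2,\ldots,t_n,\Delta]$. Hence $R$ is the ring of all invariant germs; in the analytic case we use Luna's theorem that invariant analytic germs are analytic functions of the generating invariants \cite{Lu}.

By (\ref{frame}), $\kappa$ has an expression as stated, in which $\Delta\varphi_{ij}$ is a constant multiple of the coefficient of $\kappa\wedge\bigwedge_{k\neq i,j}X_k$. This coefficient belongs to $R$. Since $n\geq3$, at least one factor $X_k$ is present, so the coefficient vanishes on $\{w=0\}$. It is therefore divisible by $\Delta$ in $R$.
\end{proof}

\begin{proof}[\textbf{Proof of the nondegeneracy statement of Theorem \ref{main}}]
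Write $\pi=\pi_0+\kappa$ as in Theorem \ref{levi}. If $\dim V\leq1$ then $\kappa=0$. So let $\fg=\saff(n)$ with $n\geq3$.

Functions of $A$ have the same Hamiltonian fields for $\pi$ and for $\pi_0$. Hence $\kappa$ is $\fs$-invariant, and $X_2,\ldots,X_n$ preserve $\pi$. In what follows all indices run from $2$ to $n$. By Lemma \ref{covariants},
\[
\kappa=\sum_j a_j\,E\wedge X_j+\sum_{i<j}b_{ij}\,X_i\wedge X_j,\qquad a_j,b_{ij}\in R.
\]
Put $D_j=\partial/\partial t_j+na_j\Delta\,\partial/\partial\Delta$. For $h,h_2,\ldots,h_n\in R$ and $Z=\sum_jh_jX_j$, we have
\begin{equation}\label{derham}
\pi^\sharp(\dd h)=\sum_j(D_jh)X_j,\qquad L_Z\pi=\sum_{i,j}(D_ih_j)\,X_i\wedge X_j.
\end{equation}
Hamiltonian fields preserve $\pi$, so taking $h_j=D_jh$ gives $[D_i,D_j]=0$. By the Frobenius theorem there is $\Delta'\in R$ which is killed by all $D_j$ and equals $\Delta$ when $t_2=\cdots=t_n=0$. The hyperplane $\Delta=0$ is an integral manifold of the $D_j$, so $\Delta'=e\Delta$ with $e\in R$ and $e(0)=1$.

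The substitution $w\mapsto e^{1/n}w$ is $\fs$-equivariant, so it preserves the normal form of Theorem \ref{levi}. It replaces $\Delta$ by $\Delta'$. We may therefore assume that $\pi^\sharp(\dd\Delta)=0$. This means that $a_j=0$ and $D_j=\partial/\partial t_j$ for all $j$.

Now consider $\rho=L_\cE\pi+\pi=L_\cE\kappa+\kappa$. Since the $X_j$ are homogeneous, $\rho=\sum_{i<j}\rho_{ij}X_i\wedge X_j$ with $\rho_{ij}\in R$. The Jacobi identity gives $[\pi,\rho]=0$. By the first formula of (\ref{derham}), this says that the form $\sum_{i<j}\rho_{ij}\,\dd t_i\wedge\dd t_j$ is closed, with $\Delta$ as a parameter. By the Poincar\'e lemma, $\rho_{ij}=D_ih_j-D_jh_i$ for some $h_j\in R$. The field $Z=\sum_jh_jX_j$ vanishes to order two, and $L_Z\pi=\rho$ by (\ref{derham}). Hence $L_{\cE-Z}\,\pi=-\pi$, and $\pi$ is linearizable by Lemma \ref{euler}.
\end{proof}

The degeneracy statement requires four more lemmas. In the first one, $\fs$ may be any semisimple Lie algebra.

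\begin{lemma}\label{reduction}
Suppose that the complexification of $V$ is reducible, or that $W$ has two algebraically independent invariant polynomials. Then $\fg$ is strongly degenerate.
\end{lemma}

\begin{proof}
Let $V=V_1\oplus V_2$ with $V_1,V_2\neq0$, and let $E_i$ be the Euler field of $V_i^*$. These fields commute and preserve $\pi_0$, so $\pi_0+E_1\wedge E_2$ is Poisson. For a quadratic bivector field $\kappa$, the component of $\kappa(\dd v_1,\dd v_2)$ in $V_1\cdot V_2$ defines an endomorphism of $V_1\otimes V_2$. For $\kappa=E_1\wedge E_2$ it is the identity. For a coboundary we have
\begin{equation}\label{coboundary}
(L_Z\pi_0)(\dd v_1,\dd v_2)=-\{Zv_1,v_2\}-\{v_1,Zv_2\}.
\end{equation}
So the endomorphism is a sum of terms $M\otimes\zeta$ and $\zeta\otimes M$ with $\zeta\in\fs$, and its trace is zero. Thus Lemma \ref{first-order} applies. If $\KK=\RR$ and $V$ becomes reducible only over $\CC$, we take $V_2=\overline{V_1}$ and use the real field $iE_1\wedge E_2$.

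Next let $f_1,f_2$ be algebraically independent homogeneous invariants on $W$. By generic smoothness and the Nullstellensatz, there is a polynomial vector field $Y$ on $W$ such that $Yf_1=0$ and $Yf_2$ is a nonzero polynomial in $f_1,f_2$. Projecting to the invariants, we may assume that $Y$ is $\fs$-invariant. Then $(E\wedge Y)(\dd f_1,\dd f_2)\neq0$. Replace $Y$ by $f_1$ times a homogeneous component for which this still holds. As $[E,Y]$ is a multiple of $Y$, the field $\pi_0+E\wedge Y$ is Poisson. Coboundaries vanish on pairs of Casimirs, so Lemma \ref{first-order} applies again.
\end{proof}

\begin{lemma}\label{binary}
If the complexification of $\fg$ is $\fsl_2\ltimes\CC^2$ or $\fsl_2\ltimes\Sym^3\CC^2$, then $\fg$ is strongly degenerate.
\end{lemma}

\begin{proof}
View $\kappa\in\Hom_\fs(\wedge^2V,\Sym^2\fs)$ as a quadratic bivector field along $W$. Then $[\kappa,\kappa]=0$, and $[\pi_0,\kappa]$ lies in $\Hom_\fs(\wedge^3V,\fs\otimes V)$. These two spaces have dimensions $1$ and $0$ in the first case, and $2$ and $1$ in the second. So $\pi_0+\kappa$ is Poisson for some $\kappa\neq0$. It is not a coboundary, because the right side of (\ref{coboundary}) vanishes on $\{w=0\}$ for all $v_1,v_2\in V$. (The first case is the example of \cite{DZ}.)
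\end{proof}

We now recall part of the classification of Sato and Kimura \cite{SK}. Let $W$ be a nontrivial irreducible module of a complex simple Lie algebra $\fs$, on which $S\times\CC^*$ has an open orbit. Up to isomorphisms of pairs, $(\fs,W)$ is one of
\begin{equation}\label{short-list}
\begin{gathered}
(\fsl_n,\CC^n),\qquad(\fsl_2,\Sym^3\CC^2),\\
(\fsp_{2n},\CC^{2n}),\qquad(\fsl_{2n+1},\wedge^2\CC^{2n+1}),\qquad(\fso_{10},\CC^{16}),
\end{gathered}
\end{equation}
with $n\geq2$, or it appears in the following table.
\[
\begin{array}{r|l|l|l|l|c}
 & \fs & W & \fh & \fk & \alpha\\ \hline
1 & \fso_n\ (n\geq3) & \CC^n & \fso_{n-1} & \fso_{n-2} & n/2\\
2 & \fsl_n\ (n\geq3) & \Sym^2\CC^n & \fso_n & \fso_{n-1} & 3/2\\
3 & \fsl_{2n}\ (n\geq3) & \wedge^2\CC^{2n} & \fsp_{2n} & \fsp_{2n-2}\oplus\fsp_2 & 3\\
4 & \fe_6 & \CC^{27} & \ff_4 & \fso_9 & 5\\
5 & \fsp_6 & \wedge^3_0\CC^6 & \fsl_3 & \fso_3 & 2\\
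6 & \fsl_6 & \wedge^3\CC^6 & \fsl_3\oplus\fsl_3 & \fsl_3 & 5/2\\
7 & \fso_{12} & \CC^{32} & \fsl_6 & \fsp_6 & 7/2\\
8 & \fe_7 & \CC^{56} & \fe_6 & \ff_4 & 11/2\\
9 & \fso_{14} & \CC^{64} & \fg_2\oplus\fg_2 & \fg_2 & 5/2\\
10 & \fsl_7 & \wedge^3\CC^7 & \fg_2 & \fso_4 & 2\\
11 & \fsl_8 & \wedge^3\CC^8 & \fsl_3 & \fso_3 & 3/2\\
12 & \fg_2 & \CC^7 & \fsl_3 & & 7/2\\
13 & \fso_7 & \CC^8 & \fg_2 & & 4\\
14 & \fso_9 & \CC^{16} & \fso_7 & & 8\\
15 & \fso_{11} & \CC^{32} & \fsl_5 & & 7/2
\end{array}
\]
In each row there is an irreducible invariant $f$ satisfying condition (1) of Proposition \ref{regular}, with the listed $\fh$ \cite{SK}. Its $b$-function has the form $(s+1)\prod_j(s+\alpha_j)$, and $\alpha$ is the least $\alpha_j$; see \cite{Ki}, and \cite{Oz} for row 11. In rows 1--11, $\fk$ is the fixed subalgebra of an involution of $\fh$, and we write $\fh=\fk\oplus\fm$ for the eigenspace decomposition. We allow $n=4$ in row 1.

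\begin{lemma}\label{table}
In every row of the table, $f$ is a polar Casimir.
\end{lemma}

\begin{proof}
By M. Saito's theorem \cite{Sa}, a reduced hypersurface has rational singularities if all roots of $b(s)/(s+1)$ are less than $-1$. So only condition (3) of Proposition \ref{regular} needs to be checked. The stabilizers below are classical (cf. \cite{Ig,Ki}), and related index computations appear in \cite{Pa,PY}.

In rows 1--11 we exhibit $b\in D$ with $\fs_b\cong\fk\ltimes\fm$, where $\fm$ is abelian. This suffices. Indeed, a general orbit in $\fm^*$ has codimension $\dim\fa$, where $\fa$ is a Cartan subspace, and it has a reductive stabilizer of rank $\rk\fh-\dim\fa$. So $\ind(\fk\ltimes\fm)=\rk\fh$ by Ra\"is' formula.

\emph{Rows 1--4.} Take for $b$, respectively, a nonzero isotropic vector, a tensor of rank $n-1$, a tensor of rank $2n-2$, and an element of rank two in the exceptional Jordan algebra.

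\emph{Rows 5--8.} Here $W=\CC\oplus J\oplus J\oplus\CC$ and $\fs=J\oplus\mathfrak{str}(J)\oplus J$, where $J$ is a simple Jordan algebra of rank three. Let $b$ be the unit in the third summand of $W$. One copy of $J$ in $\fs$ acts on $b$ by the injective map $x\mapsto\tr(x)1-x$, and the other by $x\mapsto\tr(x)$. The stabilizer in $\mathfrak{str}(J)$ is $\mathfrak{der}(J)=\fk$. So $\fs_b=\fk\ltimes\ker(\tr)$.

\emph{Row 9.} Here $W=\wedge^{\mathrm{even}}\CC^7$ and $\fs=\wedge^2(\CC^7)^*\oplus\fgl_7\oplus\wedge^2\CC^7$. Let $b\in\wedge^4\CC^7$ be general. Contraction with $b$ is injective on the first summand, the stabilizer in the second is $\fg_2$, and the kernel in the third is the adjoint module of $\fg_2$.

\emph{Rows 10--11.} Let $N$ be the standard module. A general trivector is the associative form, respectively the Cartan form of $\fsl_3$. There is a $\fk$-stable splitting $N=N_+\oplus N_-$, with $\dim N_+=3$, for which this form is $a+b$ with $a\in\wedge^3N_+$ and $b\in N_+\otimes\wedge^2N_-$. Its stabilizer in $\fgl(N)$ is $\fh\subseteq\fso(N)$, and $\fm$ consists of block off-diagonal matrices. Let $\gamma$ act by $\tau^2$ on $N_+$ and by $\tau^{-1}$ on $N_-$, so that $\gamma(a+b)=b+\tau^6a$.

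The maximal minors of the map $\fgl(N)\to W$, $\zeta\mapsto\zeta w$, form a vector $\Psi(w)\in\wedge^{\dim\fh}\fgl(N)$. It satisfies $\Psi(\gamma w)=\det_W(\gamma)\Ad(\gamma)\Psi(w)$, and $\Psi(a+b)$ spans $\det\fh$. Now $\det_W(\gamma)$ equals $\tau^{30}$, respectively $\tau^{21}$. The vector $\Ad(\gamma)\Psi(a+b)$ has a pole of order $3\dim\fm$, which is $24$, respectively $15$. Hence $\Psi(b+ta)$ vanishes to order exactly one at $t=0$. So $b\in D$, and its stabilizer in $\fgl(N)$ has dimension $\dim\fh+1$. This stabilizer contains $\lim_{\tau\to0}\Ad(\gamma)\fh=\fk\ltimes\fm$ and the generator of $\gamma$, which has nonzero trace. Thus $\fs_b=\fk\ltimes\fm$.

In the remaining rows we put $\fq=\fs_b$. If $\fa\subseteq\fq$ is isotropic for $B_\eta$, then
\begin{equation}\label{rank}
\rk B_\eta=2\codim\fa^\perp+\rk(B_\eta|_{\fa^\perp}).
\end{equation}

\emph{Row 12.} Let $b$ be a highest weight vector. Then $\fq=\fsl_2\ltimes\fn$, where $\fn=\fn_1\oplus\fn_2\oplus\fn_3$ is graded with dimensions $2,1,2$. Take $\eta$ nonzero on $\fa=\fn_3$. Then $\fa^\perp$ has codimension $2$ and contains $\fn$, on which $B_\eta\neq0$ because $[\fn_1,\fn_2]=\fn_3$. So $\rk B_\eta\geq6$ and $\ind\fq\leq2$.

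\emph{Row 13.} Let $b$ be a highest weight vector. Then $\fq=\fsl_3\ltimes(\CC^3\oplus\wedge^2\CC^3)$. Take $\eta$ nonzero on $\fa=\wedge^2\CC^3$, and write $\CC^3=\CC^2\oplus\CC e$, where $e$ spans the kernel of the skew form $\eta|_\fa$. Then $\fa^\perp$ has codimension $3$, and it meets $\fsl_3$ in $\fsl_2\ltimes M$ with $M=\Hom(\CC^2,\CC e)$. Choose $\eta$ zero on $M\oplus\CC^2$, and nonzero on $e$ and on $\fsl_2$. Then $B_\eta$ has rank $4$ on $M\oplus\CC^2$ and rank $2$ on $\fsl_2$, and these subspaces are orthogonal. So $\rk B_\eta\geq12$ and $\ind\fq\leq2$.

\emph{Row 14.} Write $\fs=\CC^7\oplus(\fso_7\oplus\CC)\oplus\CC^7$ and $W=\CC^8\oplus\CC^8$. A general vector $b$ of one summand has $\fq=\fg_2\ltimes\CC^7$. By (\ref{rais}), its index is $1+\rk\fsl_3=3$.

\emph{Row 15.} The module $W$ and the invariant $f$ are those of row 7, and we use the same $b$. Let $(N,\langle\,,\rangle)$ be a symplectic space of dimension $6$. The algebra $\fso_{12}$ acts on $N\oplus N$ with the quadratic form $\langle x,y\rangle$, and the stabilizer of $b$ in it consists of the maps
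\[
(x,y)\mapsto(Xx,\,Xy+Mx),
\]
with $X\in\fsp(N)$ and $M$ self-adjoint and traceless. Choose a symplectic basis $x_0,y_0,e_1,e_1',e_2,e_2'$ of $N$, and let $\fso_{11}$ be the stabilizer of $(x_0,y_0)$. Then
\[
\fq=\{(X,M):\ Xx_0=0,\ Xy_0+Mx_0=0\}.
\]
The elements with $X=0$ form an abelian ideal $\fa$ of dimension $9$, and $\fq/\fa=\fsp(N)_{x_0}$ has dimension $15$. The dual of $\fa$ is the space of skew forms on $x_0^\perp$ modulo $\langle\,,\rangle$. The algebra $\fq$ acts on $x_0^\perp$ through all endomorphisms that preserve $\langle\,,\rangle$ and kill $x_0$.

Let $\phi$ be the skew form on $x_0^\perp$ with $\phi(x_0,e_1')=\phi(e_1,e_2')=1$ and all other pairings of basis vectors zero. The pair $(\phi,\langle\,,\rangle)$ is the Kronecker normal form of a general pair of skew forms in dimension five. Both forms are fixed when $x_0,e_1,e_2$ are multiplied by $\tau$ and $e_1',e_2'$ by $\tau^{-1}$. It follows that $\fq\cdot\phi=\fa^*$. So $\fa^\perp$ has codimension $9$ for every $\eta$ extending $\phi$.

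Consider the two endomorphisms of $x_0^\perp$ given by
\[
(e_1\mapsto-2x_0,\quad e_2\mapsto-e_1,\quad e_1'\mapsto e_2')\qquad\text{and}\qquad(e_2'\mapsto e_2),
\]
the other basis vectors going to zero. They preserve $\langle\,,\rangle$ and kill $\phi$ modulo $\langle\,,\rangle$, so they lift to $\fa^\perp$. They do not commute, so the bracket of their lifts lies outside $\fa$, and we may choose $\eta$ nonzero on it. By (\ref{rank}), $\rk B_\eta\geq20$ and $\ind\fq\leq4$.
\end{proof}

\begin{lemma}\label{open-orbit}
For the last three entries of (\ref{short-list}), $\fg$ has a polar Casimir.
\end{lemma}

\begin{proof}
First let $(\fs,W)=(\fsp_{2n},\CC^{2n})$ with $n\geq2$, and identify $\fs^*$ with $\fsp(W)$. The group $V$ adds to $A$ the operators $v\langle w,\cdot\rangle+w\langle v,\cdot\rangle$ with $v\in W$. Row and column operations show that the coefficients of
\[
Q(z)=-\det\begin{pmatrix}z-A&w\\ \langle w,\cdot\rangle&0\end{pmatrix}
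\]
are Casimirs. They are quadratic in $w$. Put $p=\langle w,Aw\rangle$, which is irreducible. If $p\neq0$, then after a translation by $V$ the operator $A$ preserves the symplectic plane $W''$ spanned by $w$ and $Aw$. Write $A=A'\oplus A''$ on $W=W'\oplus W''$. Then $Q(z)=p\det(z-A')$, and so
\[
Q(z)=p\,z^{2n-2}+d\,z^{2n-4}+\cdots,
\]
where $d$ is a Casimir of total degree $5$. The ratio $d/p$ is nonconstant of degree zero in $w$, so $p$ does not divide $d$ by Lemma \ref{casimir} (2). The singular locus of $\{p=0\}$ is $\{w=0\}$, where $d$ vanishes. This gives (P2).

For (P3), fix $w$ and $W''$, and a Cartan subalgebra $\ft$ of $\fsp(W')$. Let $\Lambda$ consist of the points $(A'\oplus A'',w)$ with $A'\in\ft$ and $p\neq0$, and take $0\neq\xi\in\ft$ with $\exp(2\pi i\xi)=1$. Then $\xi|_\Lambda$ is a linear combination of roots of $Q/p$.

For (P1), note that the stabilizer of $w\neq0$ is the semidirect product of $\fsp_{2n-2}$ with a Heisenberg algebra, and that $p(\cdot,w)$ spans its center. This algebra has index $n$, so $\ind\fg=n$ by (\ref{rais}); the same holds for $n=1$. Its quotient by the center is $\fsp_{2n-2}\ltimes\CC^{2n-2}$, of index $n-1$. So the corank $n$ is attained on $\{p=0\}$.

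Next let $(\fs,W)=(\fsl_{2n+1},\wedge^2\CC^{2n+1})$ with $n\geq2$. The tensors of rank $2n$ form an open orbit with stabilizer $\fsp_{2n}\ltimes\CC^{2n}$. Those of rank $2n-2$ are dense in its complement, and they have
\[
\fs_w=(\fsp_{2n-2}\oplus\fsl_3)\ltimes(\CC^{2n-2}\otimes\CC^3).
\]
A nonconstant bihomogeneous Casimir of $\fs_w$ has positive degree in the radical, by Lemma \ref{casimir} (2). This degree is divisible by $6$, by invariance under the centers of $\mathrm{Sp}_{2n-2}$ and $\mathrm{SL}_3$. The extension of the Casimir $d$ above has degree $5$ in $A$. By Lemma \ref{casimir} (3) it vanishes over the complement of the open orbit, and Proposition \ref{transfer} applies.

Finally let $(\fs,W)=(\fso_{10},\CC^{16})$. There is an open orbit with stabilizer $\fso_7\ltimes\CC^8$, and the only other nonzero orbit has stabilizer $\fsl_5\ltimes\wedge^2\CC^5$ \cite{Ig}. As before, a nonconstant homogeneous Casimir of the latter has degree at least $5$. By Lemma \ref{table} and Proposition \ref{transfer}, it suffices to find a homogeneous Casimir $d$ of degree $4$ satisfying (P2) in row 13. In that row $f$ is quadratic, and the orthogonal complement of $\fg_2$ in $\fso_7$ is irreducible. With $|\cdot|^2$ the Killing form, Schur's lemma gives a constant $c$ such that
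\[
d:=f(w)\,|\pr_wA|^2=f(w)\,|A|^2-c\,f(Aw).
\]
This is a Casimir of degree $4$ that vanishes on $\{w=0\}$. It is not divisible by $f$, by Lemma \ref{casimir} (2).
\end{proof}

\begin{proof}[\textbf{Proof of the degeneracy statement of Theorem \ref{main}}]
Suppose that $\dim V\geq2$ and that $\fg$ is not strongly degenerate. By Lemma \ref{reduction}, the complexification of $W$ is irreducible and its ring of invariants has dimension at most one. Since $S$ has no nontrivial characters, $S\times\CC^*$ has an open orbit. So the complexification of $(\fs,W)$ occurs in (\ref{short-list}) or in the table.

Theorem \ref{criterion}, with Lemmas \ref{table} and \ref{open-orbit}, excludes the table and the last three entries of (\ref{short-list}). Lemma \ref{binary} excludes the two modules of $\fsl_2$. Only $(\fsl_n,\CC^n)$ with $n\geq3$ remains. Then $\fs$ is a subalgebra of $\fsl(V)$ of the same dimension, and $\fg\cong\saff(n)$.
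\end{proof}

\begin{remark}
Row 1 includes $n=4$, so $\fso(a,b)\ltimes\RR^{a+b}$ is strongly degenerate whenever $a+b\geq3$. This covers the Euclidean algebras in the question of \cite{DZ}, as well as the Poincar\'e algebra.

For a general semisimple $\fs$ and $V\neq0$, Lemma \ref{reduction} shows that $\fs\ltimes V$ can be nondegenerate only if the complexification of $V$ is irreducible and prehomogeneous under $S\times\CC^*$. We do not decide which of these modules occur when $\fs$ is not simple. Nor do we treat the smooth nondegeneracy of $\saff(n)$ over $\RR$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BMP} M. Bordemann, A. Makhlouf, T. Petit, \emph{D\'eformation par quantification et rigidit\'e des alg\`ebres enveloppantes}, J. Algebra 285 (2005): 623--648.
\bibitem{Bu} H. Bursztyn, \emph{A brief introduction to Poisson geometry}, preprint, arXiv:2603.17289 (2026).
\bibitem{Co} J. F. Conn, \emph{Normal forms for analytic Poisson structures}, Ann. of Math. 119 (1984): 577--601.
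\bibitem{CF} M. Crainic, R. L. Fernandes, \emph{Integrability of Poisson brackets}, J. Differential Geom. 66 (2004): 71--137.
\bibitem{DS} A. Dimca, M. Saito, \emph{Algebraic Gauss--Manin systems and Brieskorn modules}, Amer. J. Math. 123 (2001): 163--184.
\bibitem{DT} F. Ding, A. Tsymbaliuk, \emph{Representations of infinitesimal Cherednik algebras}, Represent. Theory 17 (2013): 557--583.
\bibitem{DZ} J.-P. Dufour, N. T. Zung, \emph{Nondegeneracy of the Lie algebra $\aff(n)$}, C. R. Math. Acad. Sci. Paris 335 (2002): 1043--1046.
\bibitem{EGG} P. Etingof, W. L. Gan, V. Ginzburg, \emph{Continuous Hecke algebras}, Transform. Groups 10 (2005): 423--447.
\bibitem{Ig} J.-I. Igusa, \emph{A classification of spinors up to dimension twelve}, Amer. J. Math. 92 (1970): 997--1028.
\bibitem{JS} A. Joseph, D. Shafrir, \emph{Polynomiality of invariants, unimodularity and adapted pairs}, Transform. Groups 15 (2010): 851--882.
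\bibitem{Ki} T. Kimura, \emph{The $b$-functions and holonomy diagrams of irreducible regular prehomogeneous vector spaces}, Nagoya Math. J. 85 (1982): 1--80.
\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics \textbf{134}, Cambridge University Press (1998).
\bibitem{Lu} D. Luna, \emph{Fonctions diff\'erentiables invariantes sous l'op\'eration d'un groupe r\'eductif}, Ann. Inst. Fourier 26 (1976): 33--49.
\bibitem{Me} E. Meinrenken, \emph{Euler-like vector fields, normal forms, and isotropic embeddings}, Indag. Math. 32 (2021): 224--245.
\bibitem{Mo} J.-C. Molinier, \emph{Lin\'earisation de structures de Poisson}, thesis, Universit\'e Montpellier II (1993).
\bibitem{Oz} I. Ozeki, \emph{On the microlocal structure of a regular prehomogeneous vector space associated with $GL(8)$}, Proc. Japan Acad. Ser. A 56 (1980): 18--21.
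\bibitem{Pa} D. Panyushev, \emph{On the coadjoint representation of $\mathbb Z_2$-contractions of reductive Lie algebras}, Adv. Math. 213 (2007): 380--404.
\bibitem{PY} D. Panyushev, O. Yakimova, \emph{Semi-direct products of Lie algebras and covariants}, J. Algebra 490 (2017): 283--315.
\bibitem{Pr} A. Premet, \emph{Enveloping algebras of Slodowy slices and the Joseph ideal}, J. Eur. Math. Soc. 9 (2007): 487--543.
\bibitem{Ra} M. Ra\"is, \emph{L'indice des produits semi-directs $E\times_\rho\fg$}, C. R. Acad. Sci. Paris S\'er. A 287 (1978): 195--197.
\bibitem{Sa} M. Saito, \emph{On $b$-function, spectrum and rational singularity}, Math. Ann. 295 (1993): 51--74.
\bibitem{SK} M. Sato, T. Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. 65 (1977): 1--155.
\bibitem{SW} P. \v{S}evera, A. Weinstein, \emph{Poisson geometry with a 3-form background}, Progr. Theoret. Phys. Suppl. 144 (2001): 145--154.
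\bibitem{Ts} A. Tsymbaliuk, \emph{Infinitesimal Hecke algebras of $\fso_N$}, J. Pure Appl. Algebra 219 (2015): 2046--2061.
\bibitem{Wa} A. Wade, \emph{Normalisation formelle de structures de Poisson}, C. R. Acad. Sci. Paris S\'er. I 324 (1997): 531--536.
\bibitem{We} A. Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. 18 (1983): 523--557.
\bibitem{Zu} N. T. Zung, \emph{Levi decomposition of analytic Poisson structures and Lie algebroids}, Topology 42 (2003): 1403--1420.
\end{thebibliography}

\end{document}
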